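\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dR}{d_{\mathcal R}}
\newcommand{\dC}{d_{\mathcal C}}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\dv}{div}

\title[Optimal dimension-free bounds for non-linear functionals]{Optimal dimension-free bounds for high-dimensional non-linear functionals of Gaussian processes}
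\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Berry--Esseen bounds for $n^{-1/2}\sum_{k\le n}\Phi(G_k)$, where $(G_k)$ is a stationary Gaussian sequence and $\Phi:\R\to\R^d$ has Hermite rank at least two and normalised Hermite coefficients of order $e^{\kappa q}$. In the hyper-rectangle distance the bounds do not depend on $d$, and the covariance matrix may be singular. For square-summable, non-degenerate correlations and $\kappa<-\frac32\log2$, the rate is $n^{-3/2}\tr(R^3)$, where $R$ is the correlation matrix of the sample. This rate is optimal for every such sequence, and the condition on $\kappa$ is necessary. We also obtain the optimal power of $n$ for all remaining $\kappa<0$, and corresponding bounds in the Wasserstein, convex and total variation distances. The results strengthen a theorem of Basse-O'Connor and Kramer-Bang.
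\end{abstract}

\maketitle

\section{Introduction}

A Gaussian approximation can be trusted at a given sample size only when its error is known. For i.i.d.\ real summands with three moments, the Berry--Esseen theorem gives an error of order $n^{-1/2}$. A large dimension and a long memory can each make the error larger. This paper determines their effect for smooth functions of a stationary Gaussian sequence.

For random vectors $\bm X,\bm Y$ in $\R^d$, consider
\[
\sup_{A}|\p(\bm X\in A)-\p(\bm Y\in A)|.
\]
This is the hyper-rectangle distance $\dR$ when $A$ runs over products of open intervals, the convex distance $\dC$ when it runs over convex Borel sets, and the total variation distance $\dTV$ when it runs over all Borel sets. Thus $\dR\le\dC\le\dTV$. The Wasserstein distance $\dW$ is the supremum of $|\E f(\bm X)-\E f(\bm Y)|$ over $1$-Lipschitz functions $f$.

\subsection{The i.i.d.\ multivariate setting}
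For bounded independent summands with a well-conditioned covariance matrix, the optimal rate under $\dR$ is $(\log d)^{3/2}/\sqrt n$, by work of Aronow and Lopatto~\cite{AL}. Singular covariance matrices were recently treated in~\cite{CCKK,LM}, at the price of further logarithmic factors. For general summands, some growth in $d$ is unavoidable.

\subsection{Univariate functionals of Gaussians}
Let $(G_k)$ be centred, stationary and Gaussian, with autocovariance function $\rho$ and $\rho(0)=1$. If $\varphi$ has Hermite rank $m\ge1$ and $\rho\in\ell^m(\Z)$, then $n^{-1/2}\sum_{k\le n}\varphi(G_k)$ is asymptotically normal~\cite{BM}. For smooth $\varphi$ of rank two, Nualart and Zhou~\cite{NZ} obtained the rate $n^{-1/2}(\sum_{|k|\le n}|\rho(k)|^{3/2})^2$ in total variation. For $\varphi(x)=x^2-1$, the exact rate is the third cumulant~\cite{BBNP,NP15,NV}.

\subsection{High-dimensional functionals of Gaussians}
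Our object of study is
\begin{equation}\label{eq:S}
\bm S_n=\frac1{\sqrt n}\sum_{k=1}^n\Phi(G_k),\qquad \Phi=(\varphi_1,\dots,\varphi_d),\qquad \varphi_i=\sum_{q\ge m}a_{i,q}H_q,
\end{equation}
where $H_q$ is the $q$th Hermite polynomial. We compare $\bm S_n$ with $\bm Z_n\sim\mathcal N_d(\bm0,\bm\Sigma_n)$, where $\bm\Sigma_n=\cov(\bm S_n)$, and we write $\sigma_*^2$ for the least eigenvalue of $\bm\Sigma_n$.

Basse-O'Connor and Kramer-Bang~\cite[Thm~2.1]{BK} take $m=2$ and assume $|a_{i,q}|\le ce^{\kappa q}(q!)^{-\beta}$ with $\beta\in[1/2,1]$. Put $t_n=n^{-1/2}(\sum_{|k|<n}|\rho(k)|)^{3/2}$ and $\log_+x=|\log x|\vee1$. When the coordinate variances are bounded below (see Remark~\ref{rem:main}(b)), their bounds on $\dR$, $\dC$ and $\dW$ are, respectively, of order
\begin{equation}\label{eq:old}
\psi_{\beta,\kappa}(d)\,t_n\log_+(t_n)\frac{\log_+(\sigma_*^2)}{\sigma_*^2},\qquad
\frac{d^{65/24}t_n}{\sigma_*^3},\qquad
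\frac{d^{3/2}\|\bm\Sigma_n\|^{1/2}t_n}{\sigma_*^2}.
\end{equation}
Here $\log\psi_{\beta,\kappa}(d)$ is of order $(\log d)^{1/(2\beta)}$. For $\beta=1/2$, the first bound requires $\kappa<-2.709\ldots$ and the other two require $\kappa<-\frac12\log3$.

We work under the condition
\begin{equation}\label{eq:A}
|a_{i,q}|\le c\,e^{\kappa q}/\sqrt{q!}\quad\text{for all }i,q,\qquad\text{where }\kappa<0.
\end{equation}
The condition of~\cite{BK} with $\beta>1/2$ implies~\eqref{eq:A} for every $\kappa<0$, after a change of $c$.

Under~\eqref{eq:A}, the main obstacle in~\eqref{eq:old} is the factor involving $\sigma_*$. Indeed, testing $\bm\Sigma_n$ on a unit vector orthogonal to $(a_{i,q})_{i\le d}$ for $q=2,\dots,d$ gives
\begin{equation}\label{eq:eig}
\sigma_*^2\le\frac{c^2d\,e^{2\kappa(d+1)}}{1-e^{2\kappa}}\sum_{|k|<n}\rho(k)^2.
\end{equation}
Hence the bounds~\eqref{eq:old} are informative only for $d=O(\log n)$. We remove $\sigma_*$, the dimension and the logarithm from the bound on $\dR$, and replace $t_n$ by the optimal rate.

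\subsection{Preliminaries}
We write $|\cdot|$ for the Euclidean or Hilbert--Schmidt norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_r$ for the norm of $L^r(\p)$. Let $h_q=H_q/\sqrt{q!}$, $\lambda=e^\kappa$ and $R=(\rho(j-k))_{j,k\le n}$. For $p\in(2,3]$ set
\[
\varrho_j=\sum_{|k|<n}|\rho(k)|^j,\qquad
\eps_n=\frac{\tr(R^3)}{n^{3/2}},\qquad
\delta_n=\eps_n+n^{1-p/2},\qquad
\kappa_p=-\frac p2\log(p-1).
\]
The inequalities of Jensen, Young and Cauchy--Schwarz give
\[
n^{-1/2}\le\eps_n\le n^{-1/2}\varrho_{3/2}^2\le n^{-1/2}\varrho_1\varrho_2 .
\]
If $\rho\in\ell^m(\Z)$ and $j<m$, then $\varrho_j=o(n^{1-j/m})$. In particular, $\eps_n\to0$ for all $\rho\in\ell^2(\Z)$.

We call $\rho\in\ell^2(\Z)$ \emph{non-degenerate} if $\sum_k\rho(k)^q>0$ for every odd $q\ge3$. This holds if $\rho\ge0$. It also holds if the spectral density is positive on more than half of the circle, since its convolution powers are then positive everywhere. So it holds whenever the sequence is not a function of its own past, and in particular for fractional Gaussian noise with Hurst parameter $H<3/4$.

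\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\bm S_n$ be as in~\eqref{eq:S} with $m=2$, assume~\eqref{eq:A}, and let $p\in(2,3]$. If $\rho\in\ell^2(\Z)$ is non-degenerate, the following hold for all $n,d\ge1$.

\noindent{\rm(i)} If $\kappa<\kappa_p$, then
\[
\dR(\bm S_n,\bm Z_n)\le C\delta_n\qquad\text{and}\qquad\dW(\bm S_n,\bm Z_n)\le C\sqrt d\,\delta_n,
\]
where for the first bound we assume $\min_i\var(S_{n,i})\ge\underline\sigma^2>0$.

\noindent{\rm(ii)} If $\kappa<\kappa_p/p$, $\alpha>\kappa_p/\kappa$ and $\sigma_*>0$, then
\[
\dC(\bm S_n,\bm Z_n)\le\dTV(\bm S_n,\bm Z_n)\le C\sigma_*^{-\alpha}\delta_n
\qquad\text{and}\qquad\dW(\bm S_n,\bm Z_n)\le C\sigma_*^{-\alpha}\delta_n .
\]
For degenerate $\rho\in\ell^2(\Z)$, part {\rm(i)} holds with $\delta_n+(\varrho_1/n)^{1/2}$ in place of $\delta_n$, and part {\rm(ii)} holds for $\alpha>p$. The constants depend only on $c,\kappa,p,\rho$ and, where they occur, $\underline\sigma$ and $\alpha$.
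\end{theorem}

For $p=3$, part (i) reads $\dR(\bm S_n,\bm Z_n)\le C\eps_n$ whenever $\kappa<-\frac32\log2=-1.039\ldots$. This covers all coefficients allowed under $\dR$ in~\cite[Thm~2.1]{BK}. Since $\kappa_p\to0$ as $p\downarrow2$, every $\kappa<0$ yields a dimension-free bound.

The next theorem makes no assumption on $\rho$, and its constants do not depend on $\rho$.

\begin{theorem}\label{thm:all}
Let $\bm S_n$ be as in~\eqref{eq:S} with any $m\ge1$, and assume~\eqref{eq:A} with $\kappa<-\log3$. Put $\omega_n=(\varrho_1\varrho_{(m-1)\vee1}/n)^{1/2}$. Then, for all $n,d\ge1$,
\[
\dR(\bm S_n,\bm Z_n)\le C_{c,\kappa,\underline\sigma}\,\omega_n\log^4(2\varrho_m)
\qquad\text{and}\qquad\dW(\bm S_n,\bm Z_n)\le C_{c,\kappa}\sqrt d\,\omega_n,
\]
where for the first bound we assume $\min_i\var(S_{n,i})\ge\underline\sigma^2>0$.
\end{theorem}

For $m=2$, the first bound is at most $Ct_n$ for every $\rho$. For every $m$, it tends to zero in the whole Breuer--Major range $\rho\in\ell^m(\Z)$.

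\begin{theorem}\label{thm:sharp}
Theorem~\ref{thm:main} is optimal in the following senses. In {\rm(ii)} and {\rm(iii)}, the $G_k$ are i.i.d.\ and $\underline\sigma=c\lambda^2$.

\noindent{\rm(i)} For every $\rho\in\ell^2(\Z)$ and $\Phi=(h_2,\dots,h_2)$, both $\dR(\bm S_n,\bm Z_n)$ and $d^{-1/2}\dW(\bm S_n,\bm Z_n)$ are at least $\eps_n/C_\rho$, for all $n$ and $d$.

\noindent{\rm(ii)} If $\kappa>\kappa_p$, both bounds of Theorem~\ref{thm:main}{\rm(i)} fail, already for $d\le2$. If $\kappa>\kappa_p/p$ or $0\le\alpha<\kappa_p/\kappa$, the bound on $\dC$ fails for $d=1$.

\noindent{\rm(iii)} The bound $\dR(\bm S_n,\bm Z_n)\le C/\sqrt n$ holds uniformly in $n$, $d$ and $\Phi$ if and only if $\kappa<-\frac32\log2$.

\noindent{\rm(iv)} Non-degeneracy cannot be dropped. There is $\rho\in\ell^2(\Z)$ with $\eps_n\le C/\sqrt n$ such that, for $\Phi=(h_2,h_2+h_3)$, both $\dR(\bm S_n,\bm Z_n)$ and $\dW(\bm S_n,\bm Z_n)$ exceed $n^{-2/5}$ for infinitely many $n$.
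\end{theorem}

\begin{corollary}\label{cor:power}
In Theorem~\ref{thm:main}{\rm(i)} with $p=3$, let $\rho$ be non-degenerate with $\rho(k)=O(|k|^{-\mu})$. Then, for all $d\ge1$ and $n\ge2$,
\[
\dR(\bm S_n,\bm Z_n)\le C\begin{cases}n^{-1/2},&\mu>2/3,\\ n^{-1/2}\log n,&\mu=2/3,\\ n^{3/2-3\mu},&1/2<\mu<2/3.\end{cases}
\]
\end{corollary}

By comparison, $t_n$ is of order $n^{1-3\mu/2}$ when $\rho(k)\asymp|k|^{-\mu}$ with $\mu<1$, and does not tend to zero for $\mu\le2/3$.

\begin{remark}\label{rem:main}
(a) The dimension does not appear in Theorem~\ref{thm:main}(ii) because, by~\eqref{eq:eig}, powers of $d$ are absorbed by $\sigma_*^{-\alpha}$. When $\beta>1/2$ and $\rho$ is non-degenerate, every $\alpha>0$ is allowed.

(b) A lower bound on the variances is necessary under $\dR$. Take $d=1$, i.i.d.\ $G_k$, and $\varphi_1$ a small multiple of $h_q$. The distance does not depend on the multiple, and $h_q\to0$ pointwise. So $\dR\to1$ as $q\to\infty$, for each fixed $n$. In~\cite{BK}, the bounds on $\dR$ and $\dC$ are stated with the least eigenvalue of the correlation matrix. Passing to that matrix rescales the $\varphi_i$ and changes $c$, which is why we quote them with variances bounded below.

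(c) We do not settle the endpoints $\kappa=\kappa_p$ for $p<3$. We also do not claim that $\omega_n$, or the additional term for degenerate $\rho$, is optimal.
\end{remark}

\subsection{Statistical Applications}

\subsubsection{Method of Moments}
Moment tests for Gaussianity are based on $\Phi=(h_2,\dots,h_{d+1})$.

\begin{corollary}\label{cor:mom}
For this $\Phi$, non-degenerate $\rho\in\ell^2(\Z)$ and any $\eta>0$,
\[
\dTV(\bm S_n,\bm Z_n)\le C_{\rho,\eta}\,(2^{3/2}+\eta)^d\,\eps_n\qquad\text{for all }n,d\ge1.
\]
\end{corollary}

The base $2^{3/2}$ matches the i.i.d.\ lower bound of~\cite{BK2}. For dependent data, the base obtained in~\cite{BK} is $3$.

\subsubsection{Empirical Characteristic Functions}
Let $\varphi_i(x)=\cos(u_ix)-e^{-u_i^2/2}$ with $u_i\in[1/K,K]$. Then $|a_{i,q}|\le K^q/q!$, and $\var(S_{n,i})\ge2a_{i,2}^2$ is bounded below. For non-degenerate $\rho$, Theorem~\ref{thm:main} therefore gives $\dR(\bm S_n,\bm Z_n)\le C_{K,\rho}\,\eps_n$ on every grid of frequencies, however fine. For fractional Gaussian noise with $H<2/3$, this is $C/\sqrt n$.

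\subsection{Methodology and Structure}
We write $\bm S_n$ as a linear image of the Hermite sums $F_q=n^{-1/2}\sum_kh_q(G_k)$ and argue in these coordinates. A rectangle becomes a polyhedron. By~\eqref{eq:A}, every face normal has a substantial component in a set of coordinates whose size does not depend on $d$. We first make these coordinates Gaussian. Averaging over them turns the indicator into a function whose derivative in $F_q$ is $O(\lambda^q)$. A telescoping sum then reduces the problem to a total variation bound for $(F_2,\dots,F_j)$. That bound grows essentially like $(p-1)^{pj/2}$, which produces the threshold $\kappa_p$.

Section~\ref{sec:lit} discusses related work. Section~\ref{sec:tech} proves the total variation bound and the technical lemmas. Section~\ref{sec:proofs} proves the results stated above.

\section{Related Literature}\label{sec:lit}

\subsection{The Multivariate I.I.D.\ Case}
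The bounds of Chernozhukov, Chetverikov, Kato and Koike~\cite{CCKK} and of Lopes and Masini~\cite{LM} allow singular covariance matrices and apply to far more general independent summands than ours. They contain powers of $\log d$, and it is shown in~\cite{CCKK} that a factor $\log d$ is needed in general even if $\E\max_i|Z_{n,i}|$ stays bounded. Thus they do not yield Theorem~\ref{thm:main}(i), even for independent data.

\subsection{The Multivariate Dependent Case}
The bounds~\eqref{eq:old} rest on the Stein kernel estimate of Fang and Koike~\cite{FK} and the convex distance estimate of Nourdin, Peccati and Yang~\cite{NPY}. For vectors of fixed dimension and fixed chaos order, optimal rates and Edgeworth expansions are obtained in~\cite{CCL,Man}. Here the number of chaoses is unbounded, and the exact exponential growth of the constants is needed.

We use the Malliavin--Stein method~\cite{NP} together with several known devices. The second integration by parts in Lemma~\ref{lem:third} follows~\cite{NP15,NZ}. Stein equations in a subset of the variables appear in~\cite{Pim,Tud}. The use of second derivatives in Lemma~\ref{lem:low} is in the spirit of~\cite{Cha}. Recursive estimates remove a logarithm in~\cite{NPY}, and localising the inverse of a Malliavin matrix is classical. The growth of $L^r$-norms of Hermite polynomials is determined in~\cite{LC}.

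\section{General Result \& Malliavin Calculus}\label{sec:tech}

\subsection{Malliavin Calculus and Stein's Equation}
Write $G_j=\langle e_j,\xi\rangle$ for $j\le n$, where $\xi$ is standard Gaussian in $\R^n$ and $\langle e_j,e_k\rangle=R_{jk}$. Let $D$ be the gradient in $\xi$, and let $\xi'$ be an independent copy of $\xi$. A superscript $u\in[0,1]$ denotes evaluation at $u\xi+\sqrt{1-u^2}\xi'$. Let $R_q=(R_{jk}^q)_{j,k}$, which is positive semi-definite, and put
\[
F_q=\frac1{\sqrt n}\sum_{j=1}^nh_q(G_j),\qquad v_q=\E F_q^2=\frac1n\sum_{j,k}R_{jk}^q,\qquad
Y_{ql}=\langle DF_q,DF_l\rangle-qv_q\one_{\{q=l\}}.
\]
The $F_q$ are uncorrelated, the $Y_{ql}$ are centred, and $v_q\le\|R_q\|\le\varrho_q$.

We use the following standard facts, for locally Lipschitz $A,B$ with gradients of polynomial growth. For (F1)--(F3) see~\cite{NP}.
\begin{itemize}
\item[(F1)] $\E[F_qA]=q^{-1}\E\langle DF_q,DA\rangle$.
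\item[(F2)] $\cov(A,B)=\int_0^1\E\langle(DA)^u,DB\rangle\,du$.
\item[(F3)] $\|A\|_r\le(r-1)^{q/2}\|A\|_2$ if $r\ge2$ and $A$ is a polynomial of degree at most $q$.
\item[(F4)] (Pisier~\cite{Pis}.) $\|A-\E A\|_r\le\frac\pi2\|\langle DA,\xi'\rangle\|_r$ if $r\ge1$ and $A$ takes values in a finite-dimensional normed space.
\item[(F5)] Let $P_t$ be the Ornstein--Uhlenbeck semigroup on $\R^d$, let $\bm Z$ be standard Gaussian, and let $g$ be smooth with bounded derivatives of all positive orders. Then $V=-\int_0^\infty\nabla P_tg\,dt$ solves $\dv V-x\cdot V=g-\E g(\bm Z)$. By Meyer's inequalities~\cite[Sec.~1.5]{Nua}, $\|\nabla V(\bm Z)\|_r\le C_r\|g(\bm Z)\|_r$ for $1<r<\infty$.
\end{itemize}

Let $A_{q,j}=\langle DF_q,e_j\rangle=\sqrt{q/n}\sum_kR_{jk}h_{q-1}(G_k)$. For $z\in\R^n$,
\begin{equation}\label{eq:DY}
\langle DY_{ql},z\rangle=\frac1{\sqrt n}\sum_j\big(h_q''(G_j)A_{l,j}+h_l''(G_j)A_{q,j}\big)\langle e_j,z\rangle.
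\end{equation}
When $\rho\in\ell^2(\Z)$, we set $M=\sum_k\rho(k)^2$ and let constants depend on $M$. Then $\|R_q\|\le M$ for $q\ge2$, and $\eps_n\le M^{3/2}$. Put $\theta_j^2=(R^3)_{jj}/n$. Since $\|A_{q,j}\|_2^2=\frac qn(RR_{q-1}R)_{jj}$,
\begin{equation}\label{eq:Aqj}
\|A_{2,j}\|_2=\sqrt2\,\theta_j,\qquad\|A_{q,j}\|_2\le M\sqrt{q/n}\quad(q\ge3),\qquad\theta_j\ge n^{-1/2},\qquad\sum_j\theta_j^2=\sqrt n\,\eps_n.
\end{equation}

\subsection{General Result}

\begin{theorem}\label{thm:tv}
Let $\rho\in\ell^2(\Z)$, $p\in(2,3]$ and $s>p$. Suppose that $\bm X=\sum_{q\ge2}\bm b_qF_q$, with $\bm b_q\in\R^d$, has identity covariance matrix, and that $K=1+\sum_q|\bm b_q|(s-1)^{q/2}<\infty$. Then
\[
\Delta:=\sup\big\{|\E g(\bm X)-\E g(\bm Z)|:\ |g(x)|\le1+|x|\big\}\le Cd^CK^p\delta_n,
\]
where $\bm Z$ is standard Gaussian in $\R^d$ and $C$ depends only on $p,s,M$.
\end{theorem}

We state four lemmas here and prove them at the end of the section. The first two are used for Theorem~\ref{thm:tv}, and the last two in Section~\ref{sec:proofs}. Let $J_1$ be the projection onto the first chaos.

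\begin{lemma}\label{lem:contr}
Let $1\le q\le l$ and $l\ge2$. There are $B_{ql}\le\min\{q^{3/2}3^l,\,C_ql^{q/2}\}$ with the following properties.

\noindent{\rm(a)} For every $\rho$, $\|Y_{ql}\|_2\le B_{ql}(v_q\varrho_1\varrho_{l-1}/n)^{1/2}$.

\noindent{\rm(b)} Let $\rho\in\ell^2(\Z)$ and $q\ge2$. Then $\|Y_{ql}\|_2\le CB_{ql}\sqrt{\eps_n}$, and $\|Y_{ql}\|_2\le CB_{ql}\eps_n$ if $l\ge q+2$. Moreover, $\|J_1Y_{ql}\|_2\le Cl^{3/2}\sqrt{v_q\eps_n}\,\one_{\{l=q+1\}}$.
\end{lemma}

\begin{lemma}\label{lem:low}
If $\rho\in\ell^2(\Z)$, $p\in(2,3]$ and $q,l\ge3$, then
\[
\|Y_{ql}-J_1Y_{ql}\|_{p/2}\le C(ql)^{3/2}(p-1)^{(q+l)/2}n^{2/p-1}.
\]
\end{lemma}

Call a function of $x=(x_q)_{q\ge m}$ \emph{admissible} if it depends on finitely many coordinates and has bounded derivatives of all positive orders. Write $F=(F_q)_{q\ge m}$.

\begin{lemma}\label{lem:third}
Let $\rho\in\ell^2(\Z)$, $m=2$ and $a,l\ge2$. If $V$ is admissible, $|V|\le1$ and $|\partial_qV|\le\lambda^q\Theta$ for all $q$ and some function $\Theta$, then
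\[
v_l\,|\E[\partial_lV(F)Y_{al}]|\le C_{a,l,\lambda,M}\,\eps_n\,(1+\|\Theta(F)\|_4).
\]
\end{lemma}

\begin{lemma}\label{lem:shell}
Let $\psi:\R^k\to\R$ be a maximum of finitely many affine functions whose gradients have length at least $1/2$. For standard Gaussian $\bm Z$ and $\eta>0$,
\[
\E\big[(1+|\bm Z|)^2\one_{\{|\psi(\bm Z)|<\eta\}}\big]\le Ck^2\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
Write $\lesssim$ for an inequality up to a factor $Cd^C$, and let $L=K^p\delta_n$. Since $\Delta\lesssim1$, we may assume $L\le e^{-4}$. The supremum may be restricted to $g\in C_c^\infty$, so $\Delta$ is lower semicontinuous under convergence in law. By truncating the series and standardising again, we may assume that only finitely many $\bm b_q$ are non-zero. Fix $r>1$ and $s'$ with $pr<s'<s$. Then $\sum_qq^2|\bm b_q|(s'-1)^{q/2}\le CK$.

\emph{Step 1: the Stein matrix.} Put $\zeta_a=\sum_qq^{-1}(\bm b_q)_aDF_q$ and $\Gamma_{ab}=\langle\zeta_a,DX_b\rangle$. By (F1),
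\begin{equation}\label{eq:ibp}
\E[X_aA]=\E\langle\zeta_a,DA\rangle .
\end{equation}
We have $Y:=\Gamma-I_d=\sum_{q,l}q^{-1}\bm b_q\bm b_l^\top Y_{ql}$. Write $Y=Y'+Y''$, where $Y''$ collects the terms $Y_{ql}-J_1Y_{ql}$ with $q,l\ge3$. Since $\sum_q|\bm b_q|^2v_q=d$ and $v_2\ge1$, Lemmas~\ref{lem:contr}(b) and~\ref{lem:low} give
\[
\|Y'\|_2\lesssim K\sqrt{\eps_n},\qquad\|Y''\|_{p/2}\lesssim K^2n^{2/p-1}.
\]
As $t^2\wedge t\le t^{p/2}$ for $t\ge0$, it follows that
\begin{equation}\label{eq:Y}
\E[|Y|^2\wedge|Y|]\le4\E|Y'|^2+4\E|Y''|^{p/2}\lesssim L.
\end{equation}

\emph{Step 2: localisation.} Mehler's formula $\sum_qt^qh_q(x)^2=(1-t^2)^{-1/2}e^{tx^2/(1+t)}$, with $t=1/(s'-1)$, gives $|h_q(x)|\le C(s'-1)^{q/2}e^{x^2/(2s')}$. Hence
\[
n^{-1/2}\sum_q|\bm b_q||h_q''(G_j)|\le C\cE_j,\qquad\text{where }\cE_j=Kn^{-1/2}e^{G_j^2/(2s')}.
\]
Let $Q=\sum_j\cE_j^p$, so that $\E Q\lesssim L$. Fix a smooth $\chi_0:\R\to[0,1]$ that equals $1$ on $(-\infty,1/8]$ and $0$ on $[1/4,\infty)$. Define
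\[
\chi=\chi_0(|Y|^2+Q),\qquad W=\chi\Gamma^{-1},\qquad U=W-\chi I_d .
\]
By~\eqref{eq:Y} and Markov's inequality, $\E[1-\chi]\lesssim L$. Also $|U+Y|\le C(|Y|^2\wedge|Y|)+1-\chi$ and $\E Y=0$. Therefore $|\E U|\lesssim L$.

Each of $\chi,W,U$ is a smooth function of $(Y,Q)$ with gradient $\lesssim1$, and vanishes unless all $\cE_j<1$. Put $\cB_j=|G_j|\cE_j+\sum_q|\bm b_q||A_{q,j}|$. We use~\eqref{eq:DY} and $DQ=\frac p{s'}\sum_jG_j\cE_j^pe_j$. If $A$ is $\chi$ or an entry of $W$ or $U$, they give
\begin{equation}\label{eq:T}
|\langle DA,\zeta_b\rangle|\lesssim T_1,\qquad|\langle DA,(DX_b)^u\rangle|\lesssim T_u,\qquad\text{where }T_u=\sum_j(\cE_j\wedge1)\,\cB_j\,(\cB_j)^u .
\end{equation}
We claim that
\begin{equation}\label{eq:Tb}
\|T_u\|_r\lesssim L\qquad\text{for all }u\in[0,1].
\end{equation}
Split $\cB_j=\cB_j'+\cB_j''$ with $\cB_j'=|\bm b_2||A_{2,j}|$. Since $A_{2,j}$ is Gaussian, $\|\cB'_j\|_t\lesssim\theta_j$ for each fixed $t$. By (F3) and~\eqref{eq:Aqj}, $\|\cE_j\|_{pr}+\|\cB''_j\|_{pr}\lesssim Kn^{-1/2}$. Using $\cE_j\wedge1\le\cE_j^{p-2}$ and H\"older's inequality,
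\[
\|(\cE_j\wedge1)\cB''_j(\cB''_j)^u\|_r\le\|\cE_j\|_{pr}^{p-2}\|\cB''_j\|_{pr}^2\lesssim K^pn^{-p/2}.
\]
Each of the other three products has $L^r$-norm at most
\[
\|\cE_j\|_{pr}\|\cB_j\|_{pr}\|\cB'_j\|_{pr/(p-2)}\lesssim K^2n^{-1/2}\theta_j^2 .
\]
Summing over $j$ proves~\eqref{eq:Tb}.

\emph{Step 3: tails.} Let $\tau=\log(1/L)\ge4$. We show that
\begin{equation}\label{eq:tails}
\E\big[(1+|\bm X|)\big(1-\chi+\one_{\{|\bm X|>\tau\sqrt d\}}\big)\big]\lesssim L .
\end{equation}
By~\eqref{eq:ibp}--\eqref{eq:Tb},
\[
\E[(1-\chi)X_a\tanh X_a]=\E[(1-\chi)\Gamma_{aa}\tanh'X_a]-\E[\langle D\chi,\zeta_a\rangle\tanh X_a]\lesssim L .
\]
Since $|x|\le1+x\tanh x$, this handles the term $1-\chi$. Next let $f(x)=e^{x-\tau}\wedge1$, so that $0\le f'\le f\le1$. By~\eqref{eq:ibp} and~\eqref{eq:Y},
\[
\E[(X_a-2)f(X_a)]\le\E(\Gamma_{aa}-2)_+\lesssim L .
\]
Moreover, $(x-2)f(x)\ge\frac x2\one_{\{x>\tau\}}-e^{1-\tau}$. Thus $\E[X_a\one_{\{X_a>\tau\}}]\lesssim L$, and the same holds for $-X_a$. This proves~\eqref{eq:tails}.

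\emph{Step 4: Stein's equation.} Let $g\in C_c^\infty$ satisfy $|g(x)|\le1+|x|$. Take $V$ from (F5) and put $V^\circ=-\int_{L^2}^\infty\nabla P_tg\,dt$. Differentiating the Gaussian kernel gives
\[
|\nabla^iP_tg(x)|\lesssim(e^{2t}-1)^{-i/2}(1+|x|),\qquad i=1,2.
\]
Hence $|V|\lesssim1+|x|$, $|V-V^\circ|\lesssim L(1+|x|)$ and $|\nabla V^\circ|\lesssim\tau(1+|x|)$.

Let $\phi:\R^d\to[0,1]$ be smooth with $|\nabla\phi|\le1$, equal to $1$ for $|x|\le\tau\sqrt d$ and to $0$ for $|x|\ge2\tau\sqrt d$. By~\eqref{eq:tails}, $\E g(\bm X)-\E g(\bm Z)$ differs by $\lesssim L$ from
\begin{equation}\label{eq:loc}
\E\big[\chi\,(\dv(\phi V)-x\cdot\phi V)(\bm X)\big]
=\sum_{a,b}\E[(\phi V_a)(\bm X)X_bU_{ab}]-\sum_{a,b}\E[(\phi V_a)(\bm X)\langle DW_{ab},\zeta_b\rangle].
\end{equation}
To obtain this identity, apply~\eqref{eq:ibp} to $X_b$ and $A=(\phi V_a)(\bm X)W_{ab}$, sum over $a,b$, and use $W\Gamma=\chi I_d$.

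Let $r'=r/(r-1)$ and
\[
\Psi(x)=(1+|x|)(1+|x|+|\nabla V^\circ(x)|)\one_{\{|x|\le2\tau\sqrt d\}} .
\]
Then $\sup\Psi\lesssim\tau^3$. By (F5) applied to $P_{L^2}g$, we have $\|\Psi(\bm Z)\|_{r'}\lesssim1$. The definition of $\Delta$ therefore gives $\|\Psi(\bm X)\|_{r'}\lesssim1+\tau^3\Delta^{1/r'}$.

By~\eqref{eq:T} and~\eqref{eq:Tb}, the second sum in~\eqref{eq:loc} is $\lesssim L\|\Psi(\bm X)\|_{r'}$ in absolute value. In the first sum, replacing $V$ by $V^\circ$ costs $\lesssim L$. Replacing $U$ by $U-\E U$ costs the same. What remains is a sum of covariances. By (F2) and~\eqref{eq:T}, each has absolute value
\[
\lesssim\int_0^1\E[\Psi(\bm X^u)T_u]\,du\lesssim L\|\Psi(\bm X)\|_{r'} .
\]
Altogether, $\Delta\lesssim L(1+\tau^3\Delta^{1/r'})$. Inserting $\Delta\lesssim1$ gives $\Delta\lesssim L\tau^3$, and inserting this gives $\Delta\lesssim L$.
\end{proof}

\subsubsection{Proofs of Technical Lemmas}

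\begin{proof}[Proof of Lemma~\ref{lem:contr}]
We have $F_q=I_q(f_q)/\sqrt{q!}$, where $I_q$ is the multiple integral and $f_q=n^{-1/2}\sum_je_j^{\otimes q}$. By the product formula~\cite[Thm~2.7.10]{NP},
\[
Y_{ql}=\sum_{1\le r\le q,\ r<l}\frac{r\,r!}{\sqrt{q!\,l!}}\binom qr\binom lrI_{q+l-2r}(f_q\widetilde\otimes_rf_l).
\]
The terms are orthogonal. The $r$th has second moment at most $\beta_rc_r$, where
\[
\beta_r=r^2\binom qr\binom lr\binom{q+l-2r}{q-r},\qquad c_r=|f_q\otimes_rf_l|^2=n^{-2}\tr(R_rR_{q-r}R_rR_{l-r}).
\]
Put $B_{ql}^2=\sum_r\beta_r$. The last binomial coefficient is at most $2^{q-r}2^{l-r}$, and $\binom qr2^{q-r}\le3^q$. So $\beta_r\le q^23^{q+l}$. Clearly also $\beta_r\le C_ql^q$. By positivity, and since $\tr(R_rR_{q-r})=nv_q$,
\begin{equation}\label{eq:cr}
c_r\le n^{-2}\|R_{l-r}\|\tr(R_r^2R_{q-r})\le n^{-1}v_q\|R_r\|\|R_{l-r}\| .
\end{equation}
H\"older's inequality gives $\varrho_r\varrho_{l-r}\le\varrho_1\varrho_{l-1}$, and (a) follows.

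For (b), note that $\|R_j\|/n\le C\eps_n$ for all $j\ge1$, because $\|R\|/n\le\eps_n^{1/3}n^{-1/2}\le\eps_n^{4/3}$. If $l\ge3$, one of $r$ and $l-r$ is at least $2$, so $c_r\le Cv_q\eps_n$. If $q=l=2$, then $c_1=n^{-2}\tr R^4\le\eps_n^{4/3}$. This gives the first claim. It also gives the last, since the first chaos occurs only for $l=q+1$ and $r=q$, where $\beta_q=q^2l$.

Finally, let $l\ge q+2$, so that $\|R_{l-r}\|\le M$. If $r\ge2$ or $q\ge3$, then $\tr(R_r^2R_{q-r})\le M^2n$. Otherwise this trace equals $n^{3/2}\eps_n$. In both cases,~\eqref{eq:cr} gives $c_r\le C\eps_n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
Both $Y_{ql}-J_1Y_{ql}$ and its gradient are centred. Applying (F4) twice, with Jensen's inequality in $\xi'$, gives $\|Y_{ql}-J_1Y_{ql}\|_{p/2}\le C\|D^2Y_{ql}\|_{p/2}$. Write $T(w)=\sum_jw_je_j\otimes e_j$. Then
\[
D^2Y_{ql}=T(w)+D^2F_qD^2F_l+D^2F_lD^2F_q,\qquad w_j=n^{-1/2}\big(h_q'''(G_j)A_{l,j}+h_l'''(G_j)A_{q,j}\big).
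\]
We have $|T(w)|^2=w^\top R_2w\le M|w|^2$, and $|w|^{p/2}\le\sum_j|w_j|^{p/2}$. By H\"older's inequality, (F3) and~\eqref{eq:Aqj},
\[
\|w_j\|_{p/2}\le Cn^{-1}(ql)^{3/2}(p-1)^{(q+l)/2}.
\]
So $T(w)$ obeys the required bound.

The Hilbert--Schmidt norm of a product is at most the product of the Schatten $4$-norms $|\cdot|_{S_4}$. It therefore suffices to show
\begin{equation}\label{eq:S4}
\big\||D^2F_q|_{S_4}\big\|_p\le Cq^{3/2}(p-1)^{q/2}n^{1/p-1/2}.
\end{equation}
As $q\ge3$, the matrix $D^2F_q$ is centred. Its derivative in the direction $\xi'$ is $T((y_jG'_j)_j)$, where $y_j=n^{-1/2}h_q'''(G_j)$ and $G'_j=\langle e_j,\xi'\rangle$. By Wick's formula, the fourth moment of its $S_4$-norm, given $\xi$, equals
\[
\sum_{a,b,c,e}y_ay_by_cy_e\,R_{ab}R_{bc}R_{ce}R_{ea}\,(R_{ab}R_{ce}+R_{ac}R_{be}+R_{ae}R_{bc}).
\]
Each of the three resulting multigraphs on four vertices is the edge-disjoint union of two spanning trees. We bound the product over its edges by the mean of the squared products over the two trees, and $|y_ay_by_cy_e|$ by the mean of the four fourth powers. Summing from the leaves shows that the display is at most $3M^3\sum_jy_j^4$. Since $p\le4$, (F4) bounds the left side of~\eqref{eq:S4} by $C(\sum_j\E|y_j|^p)^{1/p}$. Now (F3) gives~\eqref{eq:S4}.
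\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
Applying (F1) to $F_l$ and $V(F)Y_{al}$ gives
\[
lv_l\E[\partial_lV(F)Y_{al}]=l\cov(F_lV(F),Y_{al})-\sum_q\E[\partial_qV(F)Y_{lq}Y_{al}]-\E[V(F)\langle DF_l,DY_{al}\rangle].
\]
By Lemma~\ref{lem:contr}(b) and (F3), the middle sum is bounded by
\[
\sum_q\lambda^q\|\Theta(F)\|_4\|Y_{lq}\|_2\|Y_{al}\|_4\le C\eps_n\|\Theta(F)\|_4 .
\]
By~\eqref{eq:DY},~\eqref{eq:Aqj}, (F3) and H\"older's inequality with exponents $6$ and $2$,
\[
\|\langle DY_{al},(DF_q)^u\rangle\|_{3/2}\le Cn^{-1/2}\sum_j\theta_j\|A_{q,j}\|_2\le C\sqrt q\,\eps_n .
\]
This bounds the last term. By (F2) it also bounds the covariance, because $\|\partial_q(x_lV)(F)\|_3\le C\lambda^q(1+\|\Theta(F)\|_4)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shell}]
Let $f=(-\eta)\vee(\psi\wedge\eta)$. Then $\one_{\{|\psi|<\eta\}}\le2\sum_a|\partial_af|$ almost everywhere. Since $\psi$ is convex, $f$ has variation at most $4\eta$ along each line. With $\gamma_k$ the Gaussian density, the expectation is therefore at most
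\[
8\eta\sum_{a=1}^k\int_{\R^{k-1}}\sup_{z_a}\big[(1+|z|)^2\gamma_k(z)\big]\prod_{b\ne a}dz_b\le Ck^2\eta .\qedhere
\]
\end{proof}

\section{Proofs of the Results from Section~\ref{sec:main}}\label{sec:proofs}

Let $\bm b_q=(\sqrt{q!}\,a_{i,q})_{i\le d}$, so that $|\bm b_q|\le c\sqrt d\,\lambda^q$. Let $N=(N_q)_{q\ge m}$ have independent $\mathcal N(0,v_q)$ coordinates and be independent of $F$. Then $\bm S_n=\sum_q\bm b_qF_q$, and we may take $\bm Z_n=\sum_q\bm b_qN_q$.

Suppose that $\rho\in\ell^2(\Z)$. Then $\rho_*=\sup_{k\ne0}|\rho(k)|<1$, since $|\rho(k)|=1$ would force $|\rho(jk)|=1$ for all $j$. As $|v_q-1|\le M\rho_*^{q-2}$, there is $q_0\ge3$ such that $v_q\ge1/2$ for all $q\ge q_0$ and all $n$. If $\rho$ is non-degenerate, it follows that $\inf_{q\ge2}v_q\ge1/C$ for large $n$. We assume this inequality in the non-degenerate case, since for bounded $n$ the claims are immediate (using~\eqref{eq:eig} for Theorem~\ref{thm:main}(ii)).

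\subsection{Proofs of Theorems~\ref{thm:main} \&~\ref{thm:all}}
We treat three cases together, each with its own rate $\eta$:
\begin{itemize}
\item[(A)] Theorem~\ref{thm:main}(i) for non-degenerate $\rho$, with $\eta=\delta_n$;
\item[(B)] Theorem~\ref{thm:main}(i) for degenerate $\rho$, with $\eta=\delta_n+(\varrho_1/n)^{1/2}$;
\item[(C)] Theorem~\ref{thm:all}, with $\eta=\omega_n$.
\end{itemize}
In each case, the constants have the dependence allowed in the corresponding statement.

Let $g$ be admissible, and let $I$ be a finite set of indices with $v_a>0$ for $a\in I$. Put $Z_a=N_a/\sqrt{v_a}$ and
\begin{equation}\label{eq:V}
V_a(x)=-\int_0^{\pi/2}\E\big[Z_a\,g(x^{(t)})\big]\,dt,\qquad x^{(t)}=(x_I\cos t+N_I\sin t,\ x_{I^c}).
\end{equation}
This is the solution from (F5) in the variables $(x_a/\sqrt{v_a})_{a\in I}$, with the other variables held fixed. By (F1),
\begin{equation}\label{eq:partial}
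\E g(F)-\E g(N_I,F_{I^c})=-\sum_{a\in I}\sum_l\frac{\E[\partial_lV_a(F)Y_{al}]}{a\sqrt{v_a}}.
\end{equation}

\begin{proposition}\label{prop:lip}
In each case, if $g$ is admissible and $|\partial_qg|\le\lambda^q$ for all $q$, then $|\E g(F)-\E g(N)|\le C\eta$.
\end{proposition}

\begin{proof}
\emph{Case (A).} Choose $s>p$ with $\lambda(s-1)^{p/2}<1$. Write $g(x)-g(0)$ as the sum over $j\ge2$ of
\[
g(x_2,\dots,x_j,0,\dots)-g(x_2,\dots,x_{j-1},0,\dots).
\]
The $j$th term is bounded by $\lambda^j|x_j|$. Apply Theorem~\ref{thm:tv} to $\bm X=(F_q/\sqrt{v_q})_{2\le q\le j}$, for which $K\le C(s-1)^{j/2}$. The total error is at most $C\delta_n\sum_jj^C\lambda^j(s-1)^{pj/2}\le C\delta_n$.

\emph{Case (C).} We replace one coordinate at a time. Let $g_q(x)=\E g(N_m,\dots,N_{q-1},x_q,x_{q+1},\dots)$. If $v_q=0$, then $\E g_q(F)=\E g_{q+1}(F)$. Otherwise, apply~\eqref{eq:partial} to $g_q$ with $I=\{q\}$. Only indices $l\ge q$ occur, and $|\partial_lV_q|\le2\lambda^l$. By Lemma~\ref{lem:contr}(a), and since $Y_{11}=0$, the term $(q,l)$ is at most $2l^{3/2}(3\lambda)^l\omega_n$. This is summable over $q\le l$.

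\emph{Case (B).} Replace the coordinates $q<q_0$ as in case (C). By Lemma~\ref{lem:contr}(a), a term with $l\ge3$ is at most $C\lambda^ll^{q_0}(\varrho_1/n)^{1/2}$. The term $q=l=2$ is at most $C\eps_n$ by Lemma~\ref{lem:third}, because $|V_2|\le\sqrt{v_2}$ and $1\le v_2\le M$. Then treat $g_{q_0}$ as in case (A), using only the coordinates $q\ge q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)} and Theorem~\ref{thm:all}]
Both distances are lower semicontinuous under $L^2$-convergence of their arguments. After halving $\underline\sigma$, we may thus assume that only finitely many $\bm b_q$ are non-zero.

If $f$ is $1$-Lipschitz, then $g(x)=f(\sum_q\bm b_qx_q)$ satisfies $|\partial_qg|\le c\sqrt d\,\lambda^q$. Mollification and Proposition~\ref{prop:lip} give the bounds on $\dW$. It remains to bound $\Delta=\dR(\bm S_n,\bm Z_n)$, and we may assume $\eta\le1/2$.

\emph{Step 1: choice of coordinates.} Take a rectangle other than $\emptyset$ and $\R^d$. The event that $\bm S_n$ lies in it has the form $\{\psi(F)<0\}$, where
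\[
\psi(x)=\max_j\Big(\sum_q\nu_{jq}x_q-u_j\Big),\qquad\sum_q\nu_{jq}^2v_q=1,\qquad|\nu_{jq}|\le w_q:=\min\Big\{\frac{c\lambda^q}{\underline\sigma},\frac1{\sqrt{v_q}}\Big\}.
\]
Let $I_0=\{q\ge m:c\lambda^q\sqrt{v_q}\ge\underline\sigma/(2q)\}$. Then $\sum_{q\notin I_0}w_q^2v_q\le3/4$, so $I_0$ is not empty. Take $I=\{2,\dots,\max I_0\}$ in case (A), and $I=I_0$ otherwise. Since $v_q\le\varrho_m$,
\[
k:=|I|\le\max I\le C\log(2\varrho_m).
\]
In cases (A) and (B), this is bounded by a constant.

In the variables $y=(x_a/\sqrt{v_a})_{a\in I}$, every affine piece of $\psi$ has a gradient of length in $[1/2,1]$. The sets $\{\psi<u\}$ correspond to rectangles. Hence Lemma~\ref{lem:shell} gives, for $u>0$,
\begin{equation}\label{eq:anti}
\p(|\psi(N)|<u)\le Ck^2u,\qquad\p(|\psi(F)|<u)\le Ck^2u+2\Delta .
\end{equation}
By mollifying $\psi$ and composing with a cut-off, we obtain an admissible $g$ with
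\[
\one_{\{\psi\le-\eta\}}\le g\le\one_{\{\psi<\eta\}},\qquad|\partial_lg|\le Cw_l\,\eta^{-1}\one_{\{|\psi|<\eta\}} .
\]
Using this construction for $\psi\pm\eta$, together with~\eqref{eq:anti}, shows that
\begin{equation}\label{eq:smooth}
\Delta\le Ck^2\eta+\sup_g|\E g(F)-\E g(N)|,
\end{equation}
where $g$ runs over the functions so constructed.

By Lemma~\ref{lem:shell}, the $l$th partial derivative of $x\mapsto\E g(N_I,x_{I^c})$ is at most $Ck^2\lambda^l$ in absolute value. Proposition~\ref{prop:lip} therefore gives
\begin{equation}\label{eq:rest}
|\E g(N_I,F_{I^c})-\E g(N)|\le Ck^2\eta .
\end{equation}

\emph{Step 2: the Stein solution.} Let $\bm Z=(Z_a)_{a\in I}$. By~\eqref{eq:V}, $|V_a|\le\pi/2$ and $|\partial_lV_a|\le Cw_l\Theta$, where
\[
\Theta=\int_0^{\pi/2}\Theta_t\,dt,\qquad\Theta_t(x)=\eta^{-1}\E\big[|\bm Z|\one_{\{|\psi(x^{(t)})|<\eta\}}\big].
\]
We claim that
\[
\Theta_t(x)\le Ck^2\min\Big\{\frac1{\sin t},\ \frac{1+|y|}{\eta+|\psi(x)|}\Big\}.
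\]
The first bound is Lemma~\ref{lem:shell} applied to $\psi(x^{(t)})/\sin t$. The second is trivial if $|\psi(x)|\le2\eta$. Otherwise, on the event in question we have $|\psi(x)|\le2(|y|+|\bm Z|)\sin t$. Inserting the ratio of the two sides into the expectation and using Lemma~\ref{lem:shell} again proves the claim. Integrating in $t$ gives
\[
\Theta(x)\le Ck^2\Big[\log(2+|y|)+\log\Big(2+\frac1{\eta+|\psi(x)|}\Big)\Big].
\]
At $x=F$ we have $\E|y|^2=k$. Integrating~\eqref{eq:anti} over $u\in(0,1)$ against the derivative of $-\log^4(2+1/(\eta+u))$, we obtain
\begin{equation}\label{eq:Theta}
\|\Theta(F)\|_4\le Ck^3\big(1+\Delta^{1/4}\log(1/\eta)\big).
\end{equation}

\emph{Step 3: replacing the coordinates in $I$.} We show that~\eqref{eq:partial} is bounded by $C\eta(1+\|\Theta(F)\|_4)$.

In case (A), all $v_l$ are bounded below. The boundedly many terms with $l\le\max I+1$ are covered by Lemma~\ref{lem:third}. For the others, $l\ge a+2$. Lemma~\ref{lem:contr}(b) then gives $\|Y_{al}\|_2\le Cl^C\eps_n$, which is summable against $w_l$.

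In case (B), $v_a$ is bounded below for $a\in I$. The term $a=l=2$, if present, is covered by Lemma~\ref{lem:third}. For the others, Lemma~\ref{lem:contr}(a) gives $\|Y_{al}\|_2\le Cl^C(\varrho_1/n)^{1/2}$.

In case (C), we have $w_l\sqrt{v_l}\le1$, and $v_a^{-1/2}\le Ca\lambda^a$ for $a\in I$. By Lemma~\ref{lem:contr}(a),
\[
\frac{w_l\|Y_{al}\|_2}{\sqrt{v_a}}\le C\omega_n\begin{cases}l^{3/2}(3\lambda)^l,&l\ge a,\\ a^{5/2}(3\lambda)^a,&l<a.\end{cases}
\]
This is summable over all pairs $(a,l)$.

Combining Step 3 with~\eqref{eq:smooth}--\eqref{eq:Theta} gives $\Delta\le Ck^3\eta(1+\Delta^{1/4}\log(1/\eta))$. Inserting $\Delta\le1$ yields $\Delta\le Ck^3\eta\log(1/\eta)$. Inserting this yields $\Delta\le Ck^4\eta$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(ii)}]
Apply Theorem~\ref{thm:tv} to $\bm X=\bm\Sigma_n^{-1/2}\bm S_n$. Its $q$th coefficient has length at most $\sqrt d\min\{c\lambda^q/\sigma_*,v_q^{-1/2}\}$. If $\rho$ is non-degenerate, choose $\vartheta\in(0,1]$ with $\kappa_p/\kappa<p\vartheta<\alpha$. Otherwise take $\vartheta=1$. In both cases the length is at most $C\sqrt d(\lambda^q/\sigma_*)^\vartheta$, and $\lambda^\vartheta\sqrt{s-1}<1$ for some $s>p$. As $\sigma_*\le C$, we get $K\le C\sqrt d\,\sigma_*^{-\vartheta}$.

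Since $\|\bm\Sigma_n\|\le Cd$, both $\dTV$ and $\dW$ are at most $Cd^C\sigma_*^{-p\vartheta}\delta_n$. By~\eqref{eq:eig}, $d\le C\log(2+1/\sigma_*)$, and the claim follows from $p\vartheta<\alpha$.
\end{proof}

\subsection{Proofs of Corollaries~\ref{cor:power} \&~\ref{cor:mom}}
For Corollary~\ref{cor:power}, we may assume $\mu<1$. Then $(|\rho|*|\rho|)(k)\le C(1+|k|)^{1-2\mu}$, so $\eps_n\le Cn^{-1/2}\sum_{k=1}^nk^{1-3\mu}$. For Corollary~\ref{cor:mom}, apply Theorem~\ref{thm:tv} to $(F_q/\sqrt{v_q})_{2\le q\le d+1}$ with $p=3$ and $s$ close to $3$. \qed

\subsection{Proof of Theorem~\ref{thm:sharp}}
Fix a smooth probability density $\varpi$ supported in $[1/2,1]$, and let $Z\sim\mathcal N(0,1)$. Let $\Lambda(x)=(1-|x|)_+$. For $w\in(0,1]$,
\[
w\,\Lambda\Big(\frac{y-t}w\Big)=\int_\R\one_{\{u<x<u+w,\ u+t<x+y<u+t+w\}}\,du .
\]
Take $(x,y)=(F_2,bF_q)$ and $(x,y)=(N_2,bN_q)$, where $b>0$ and $q\ge3$. Splitting the integral at $|u|=T+1$ gives, for all $t\in\R$ and $T>0$,
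\begin{equation}\label{eq:tent}
\Big|\E\Lambda\Big(\frac{bF_q-t}w\Big)-\E\Lambda\Big(\frac{bN_q-t}w\Big)\Big|\le\frac{2(T+1)}w\Delta+\p(|F_2|>T)+\p(|N_2|>T),
\end{equation}
where $\Delta=\dR((F_2,F_2+bF_q),(N_2,N_2+bN_q))$.

\smallskip
\noindent\textbf{Part (i).} Diagonalising $R$, we may write $X=F_2/\sqrt{v_2}=\sum_j\mu_j(\xi_j^2-1)$. Here $\mu_j\ge0$, $\sum_j\mu_j^2=1/2$ and $\sum_j\mu_j^3=\eps_n(2v_2)^{-3/2}$. For $u\in[1/2,1]$, the characteristic function $\E e^{iuX}$ has modulus at least $e^{-1/2}$ and argument
\[
-\sum_j\big(u\mu_j-\tfrac12\arctan(2u\mu_j)\big)\in[-1,-\eps_n/C].
\]
Hence the odd Schwartz function $g(x)=\int\sin(ux)\varpi(u)\,du$ satisfies $|\E g(X)-\E g(Z)|\ge\eps_n/C$. Since $g'$ is bounded and integrable, this proves both claims for $d=1$. Repeating the coordinate $d$ times preserves $\dR$ and multiplies $\dW$ by $\sqrt d$.

\smallskip
\noindent\textbf{Part (ii).} Let $\varphi$ be odd with $\E\varphi(Z)^2=1$. Put $g(x)=\int\cos(ux)\varpi(u)\,du$ and
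\[
e_n(\varphi)=\Big|\E g\Big(n^{-1/2}\sum_k\varphi(G_k)\Big)-\E g(Z)\Big| .
\]
The function $f(x)=\cos x-1+x^2/2$ is non-negative, and $f(x)\ge x^2/C$ for $|x|\ge1/2$. For $u\in[1/2,1]$, the characteristic function of the normalised sum therefore satisfies
\[
\Big(1-\frac{u^2}{2n}+\E f\Big(\frac{u\varphi(Z)}{\sqrt n}\Big)\Big)^n\ge e^{-u^2/2}-\frac Cn+\frac1C\,\E\big[\varphi(Z)^2\one_{\{|\varphi(Z)|>\sqrt n\}}\big].
\]
So the last expectation is at most $Ce_n(\varphi)+C/n$. Integrating these tails gives, for $2<r<p-2\eta$ and $\eta>0$,
\begin{equation}\label{eq:mom}
e_n(\varphi)\le Bn^{1-p/2+\eta}\text{ for all }n\quad\Longrightarrow\quad\E|\varphi(Z)|^r\le C(1+B).
\end{equation}
In the other direction, suppose $\varphi=\sum_qb_qh_q$ with $b_q\ge0$. For $a>0$, we have $\E[\varphi(Z)e^{aZ-a^2/2}]\ge b_qa^q/\sqrt{q!}$. H\"older's inequality with $a^2=q(r-1)$ and Stirling's formula give
\begin{equation}\label{eq:herm}
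\|\varphi(Z)\|_r\ge C^{-1}b_q\,q^{-1/4}(r-1)^{q/2}.
\end{equation}

Let $q\ge3$ be odd, and suppose that one of the bounds of Theorem~\ref{thm:main} holds. We claim that, for every $\eta>0$ and uniformly in $q$ and $n$,
\[
e_n(h_q)\le C_\eta\lambda^{-\alpha q}n^{1-p/2+\eta},
\]
where $\alpha=1$ for the bounds of Theorem~\ref{thm:main}(i). For $\dW$ and $\dC$, take $d=1$ and $\Phi=c\lambda^qh_q$. For $\dR$, take $\Phi=c\lambda^2(h_2,h_2+\lambda^{q-2}h_q)$, and use~\eqref{eq:tent} with $b=w=\lambda^{q-2}$ and $T=n^\eta$. The tail terms are $O(1/n)$ by (F3). The Fourier transform of $\Lambda$ has no zero in $[-1,1]$, so $g$ is the convolution of $\Lambda$ with an integrable function. This proves the claim.

Compare~\eqref{eq:mom} with~\eqref{eq:herm}, and let $q\to\infty$ and then $r\uparrow p$. This gives $\alpha|\kappa|\ge|\kappa_p|$. Finally, let $\varphi$ be proportional to $\sum_{q\ge3\text{ odd}}\lambda^qh_q$. The bound on $\dC$ and~\eqref{eq:mom} imply $\|\varphi(Z)\|_r<\infty$ for all $r<p$. By~\eqref{eq:herm}, this forces $\kappa\le\kappa_p/p$.

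\smallskip
\noindent\textbf{Part (iii).} By Theorem~\ref{thm:main} and part (ii), only $\lambda=2^{-3/2}$ remains. Fix $J\ge3$. Let the coordinates of $\Phi$ be $c(\lambda^2h_2+\sum_{q\in A}\lambda^qh_q)$, for all $A\subset\{3,\dots,J\}$. The event that each coordinate of $\bm S_n$ is less than the corresponding $c\sum_{q\in A}\lambda^q$ is $\{(F_2,\dots,F_J)\in B\}$, where $B$ is the convex set
\[
B=\Big\{x:\ x_2+\sum_{q=3}^J\lambda^{q-2}(x_q-1)_+<0\Big\}.
\]
The $h_q'$ are linearly independent polynomials, so the sum of $J-1$ independent copies of $(h_q(Z))_{2\le q\le J}$ has a density. Thus Cram\'er's condition holds. The one-term Edgeworth expansion is then valid on convex sets with error $o(n^{-1/2})$~\cite[Sec.~20]{BR}. With $\bm Z=(Z_2,\dots,Z_J)$ standard Gaussian,
\[
\lim_{n\to\infty}\sqrt n\,\big(\p((F_2,\dots,F_J)\in B)-\p(\bm Z\in B)\big)=\frac16\sum_{a,b,e}\E[(h_ah_bh_e)(Z)]\,E_{abe}.
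\]
Here $E_{abe}=\E[\one_B(\bm Z)\prod_qH_{j_q}(Z_q)]$, and $j_q$ is the multiplicity of $q$ in $(a,b,e)$.

Integrating out $Z_2$ leaves a function of $U=\sum_{q\ge3}\lambda^{q-2}(Z_q-1)_+$ with bounded derivatives. Each remaining non-constant Hermite factor is centred. We may therefore replace this function by its mixed difference in the corresponding summands of $U$. This gives $|E_{abe}|\le C\prod_{q:j_q>0}\lambda^q$. By (F3), $|\E(h_ah_bh_e)(Z)|\le2^{(a+b+e)/2}$. As $2\lambda<1$, the terms whose indices are not all equal contribute $O(1)$, uniformly in $J$.

For $q\ge3$, let $U_q$ be $U$ without its $q$th summand, and let $\gamma_1$ be the standard normal density. Since $\E[(Z-1)_+H_3(Z)]=\gamma_1(1)$, Taylor's formula gives
\[
E_{qqq}=-\lambda^{q-2}\gamma_1(1)\,\E\gamma_1(U_q)+O(\lambda^{2q}).
\]
Here $\E\gamma_1(U_q)\ge1/C$, because $\E U_q\le C$. Moreover, $\E h_q(Z)^3$ vanishes for odd $q$, and equals $\binom q{q/2}^{3/2}\asymp\lambda^{-q}q^{-3/4}$ for even $q$. The limit above is therefore at most $C-J^{1/4}/C$, which is unbounded in $J$.

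\smallskip
\noindent\textbf{Part (iv).} We construct a spectral density on $\R/\Z$. Let $(n_j)_{j\ge3}$ increase rapidly. Below, $c_j>0$ denotes constants that depend on $j$ but not on this sequence. Put
\[
I_j=\tfrac1{10}+10^{-j}[1,1.01],\qquad T_j=\{x:10n_jx\in(0.4,0.6)+\Z\},\qquad A_j=I_j\cap T_j .
\]
Let $B_j$ be a component of $T_j$ nearest to the midpoint of $2I_j$. Let $f$ be the even probability density proportional to
\[
\sum_{j\ge3}10^{-2j}\big(\one_{A_j\cup-A_j}+n_j^{1/3}\one_{B_j\cup-B_j}\big),
\]
and let $\rho$ be its sequence of Fourier coefficients. Then $\int f^3\le C$, so $M\le C$. Jensen's inequality in an eigenbasis of $R$ gives $\tr R^3\le n\int f^3$. Thus $\eps_n\le C/\sqrt n$.

In $L^2(f)^{\otimes3}$, the kernel $f_3=n^{-1/2}\sum_ke_k^{\otimes3}$ is the function $n^{-1/2}\sum_{k=1}^ne^{2\pi ikt}$ of $t=x+y+z$. Its squared modulus is at most $\min\{n,1/(n|t|^2)\}$, where $|t|$ is the distance to $\Z$. Its squared norm is $v_3$.

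On the support of $f^{\otimes3}$, we have $|t|\ge1/20$ unless, up to order and a common sign, $x\in A_i$, $y\in A_j$ and $-z\in B_k$. In that case $|t|\ge\frac12 10^{-\min\{i,j,k\}}$ unless $i=j=k$. All these triples contribute $O(1/n)$ to $v_3$. If $i=j=k$, then $|t|\ge1/(50n_j)$ by the definition of $T_j$. Integrating first in $x$, we obtain
\[
v_3\le\frac Cn+C\sum_in_i^{-2/3}\min\{1,n_i/n\}.
\]
From now on let $n=n_j$, so that $v_3\le Cn^{-2/3}$.

Let $b$ be the centre of $B_j$. The pairs $(x,y)\in A_j^2$ with $|x+y-b|\le1/(10n)$ have $f^{\otimes2}$-measure at least $c_j/n$. For such pairs and $-z\in B_j$, the real part of the kernel is at least $\sqrt n/2$. View $f_3$ as an operator from $L^2(f)$ to $L^2(f)^{\otimes2}$. Testing it on $\one_{-B_j}$ shows that its squared operator norm is at least $c_jn^{-2/3}$. Hence both $v_3$ and $|f_3\otimes_1f_3|$ are at least $c_jn^{-2/3}$.

By~\cite[Lem.~5.2.4]{NP}, the fourth cumulant of $F_3$ is at least a constant times $|f_3\otimes_1f_3|^2$. So $X=F_3/\sqrt{v_3}$ satisfies $\E X^4-3\ge c_j$, while $\E X^8\le C$ by (F3). Approximate $x^4$ by a compactly supported piecewise linear function on a grid of small mesh $\epsilon_j$. This function is a finite combination of translates of $\Lambda(\cdot/\epsilon_j)$. Thus, for some $t$,
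\[
|\E\Lambda((X-t)/\epsilon_j)-\E\Lambda((Z-t)/\epsilon_j)|\ge c_j .
\]
It follows that $\dW(\bm S_n,\bm Z_n)\ge c_jn^{-1/3}$. The same bound for $\dR$ follows from~\eqref{eq:tent} for the pair $(F_2,F_2+F_3)$, with $w=\epsilon_j\sqrt{v_3}$ and $T$ large depending only on $j$. Choosing $n_j$ so large that $c_jn_j^{-1/3}>n_j^{-2/5}$ completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{AL} P.~M. Aronow and P.~Lopatto, Optimal central limit theorem for bounded random variables in high dimensions, arXiv:2609.07067.
\bibitem{BK} A.~Basse-O'Connor and D.~Kramer-Bang, Quantitative bounds for high-dimensional non-linear functionals of Gaussian processes, arXiv:2502.17718.
\bibitem{BK2} A.~Basse-O'Connor and D.~Kramer-Bang, Exponential dimensional dependence in high-dimensional Hermite method of moments, arXiv:2502.17431.
\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao, \emph{Normal Approximation and Asymptotic Expansions}, Wiley, 1976.
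\bibitem{BBNP} H.~Bierm\'e, A.~Bonami, I.~Nourdin and G.~Peccati, Optimal Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants, \emph{ALEA} 9 (2012), 473--500.
\bibitem{BM} P.~Breuer and P.~Major, Central limit theorems for non-linear functionals of Gaussian fields, \emph{J. Multivariate Anal.} 13 (1983), 425--441.
\bibitem{Cha} S.~Chatterjee, Fluctuations of eigenvalues and second order Poincar\'e inequalities, \emph{Probab. Theory Related Fields} 143 (2009), 1--40.
\bibitem{CCL} H.~Chen, Y.~Chen and Y.~Liu, Optimal Sobolev rate for Gaussian density approximation of Wiener chaos vectors, arXiv:2609.07066.
\bibitem{CCKK} V.~Chernozhukov, D.~Chetverikov, K.~Kato and Y.~Koike, Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions, arXiv:2611.21474.
\bibitem{FK} X.~Fang and Y.~Koike, High-dimensional central limit theorems by Stein's method, \emph{Ann. Appl. Probab.} 31 (2021), 1660--1686.
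\bibitem{LC} L.~Larsson-Cohn, $L^p$-norms of Hermite polynomials and an extremal problem on Wiener chaos, \emph{Ark. Mat.} 40 (2002), 133--144.
\bibitem{LM} M.~E. Lopes and R.~Masini, High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance, arXiv:2611.17923.
\bibitem{Man} P.~Mansanarez, Edgeworth expansion on sums of Wiener chaos, arXiv:2611.19528.
\bibitem{NV} L.~Neufcourt and F.~Viens, A third-moment theorem and precise asymptotics for variations of stationary Gaussian sequences, arXiv:1603.00365.
\bibitem{NP} I.~Nourdin and G.~Peccati, \emph{Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
\bibitem{NP15} I.~Nourdin and G.~Peccati, The optimal fourth moment theorem, \emph{Proc. Amer. Math. Soc.} 143 (2015), 3123--3133.
\bibitem{NPY} I.~Nourdin, G.~Peccati and X.~Yang, Multivariate normal approximation on the Wiener space: new bounds in the convex distance, arXiv:2001.02188.
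\bibitem{Nua} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.
\bibitem{NZ} D.~Nualart and H.~Zhou, Total variation estimates in the Breuer--Major theorem, arXiv:1807.09707.
\bibitem{Pim} L.~P.~R. Pimentel, Integration by parts and the KPZ two-point function, \emph{Ann. Probab.} 50 (2022), 1755--1780.
\bibitem{Pis} G.~Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.
\bibitem{Tud} C.~A. Tudor, Multidimensional Stein method and quantitative asymptotic independence, arXiv:2302.09946.
\end{thebibliography}

\end{document}
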